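\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\torz}[1]{\Z/#1\Z}
\newcommand{\tg}[2]{\Z/#1\Z\times\Z/#2\Z}
\newcommand{\dm}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Torsion over sextic and septic fields]{Sporadic torsion of elliptic curves over sextic fields and odd torsion over septic fields}
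\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11G18, 14G05}
\keywords{elliptic curves, torsion, sextic fields, septic fields, modular curves}

\begin{document}

\begin{abstract}
Najman has shown that exactly four torsion groups of elliptic curves occur over sextic fields without occurring infinitely often. We prove that each of them comes from a single curve over a single field, which was open for $\torz{25}$ and $\tg{4}{12}$. We then extend the classification of torsion of odd order to degree $7$: an odd integer $n$ is the order of a point of an elliptic curve over a septic field if and only if $n\le27$ or $n=33$. The proofs need no new machine computations. They use the supersingular points of modular curves at good and bad primes, the explicit formula on an unramified cover, and a comparison of Tate parameters.
\end{abstract}

\maketitle

\section{Introduction}

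By Merel's theorem \cite{merel}, only finitely many groups occur as $E(K)_\tors$ for an elliptic curve $E$ over a number field $K$ of given degree $d$. Let $\Phi(d)$ be the set of these groups, and let $\Phi^\infty(d)$ consist of those that occur for infinitely many $j$-invariants. The other members of $\Phi(d)$ are called \emph{sporadic}. The sets $\Phi(1),\dots,\Phi(5)$ were found by Mazur \cite{mazur}, by Kenku--Momose and Kamienny \cite{KeMo,kamienny}, by Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown \cite{DEHMZ}, by Derickx and Najman \cite{DN}, and by Najman \cite{N5}. In these degrees the pairs $(K,E)$ with sporadic torsion are also known: there is one in degree $3$ and there are four in degree $5$. Here two pairs are identified if an isomorphism of the fields carries one curve to a curve isomorphic to the other.

Derickx and Sutherland \cite{DS} proved that $\Phi^\infty(6)$ consists of the $44$ groups
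\begin{equation}\label{eq:inf}
\begin{gathered}
\torz n\ \ (n\le30,\ n\ne23,25,29),\qquad \tg{2}{2n}\ \ (n\le10),\\
\tg{3}{3n}\ \ (n\le4),\qquad \tg44,\quad\tg48,\quad\tg66 .
\end{gathered}
\end{equation}
The main theorem of Najman's paper \cite{N6} says that the sporadic groups in degree $6$ are $\torz{25}$, $\torz{37}$, $\tg{2}{24}$ and $\tg{4}{12}$. They are attained by explicit pairs
\begin{equation}\label{eq:pairs}
(K_{25},E_{25}),\quad(K_{37},E_{37}),\quad(K_{2,24},E_{2,24}),\quad(K_{4,12},E_{4,12}),
\end{equation}
whose equations are given in \cite[Propositions 10.1--10.3]{N6}. The first two are due to van Hoeij \cite{vH}, the third to Najman, and the fourth to Gonz\'alez-Jim\'enez and Najman \cite{GN}. Najman showed that the second and third are the only pairs with their torsion groups, and left this question open for the other two. We answer it, and so obtain the following strengthening of his theorem.

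\begin{theorem}\label{thm:six}
Let $E$ be an elliptic curve over a number field $K$ of degree $6$. Then either $E(K)_\tors$ is one of the groups \eqref{eq:inf}, or $(K,E)$ is isomorphic to one of the four pairs \eqref{eq:pairs}.
\end{theorem}

In degree $7$, the possible prime orders of torsion points are the primes up to $23$, by Derickx, Kamienny, Stein and Stoll \cite{DKSS}. The set $\Phi^\infty(7)$ is known by work of Derickx and van Hoeij \cite{DvH} and Najman and Varivoda \cite{NV}. Van Hoeij \cite{vH} found points of orders $25$, $33$ and $36$, which occur only finitely often. Most of this paper is devoted to the following result.

\begin{theorem}\label{thm:seven}
Let $n$ be an odd positive integer. There is an elliptic curve over a number field of degree $7$ with a point of order $n$ if and only if
\[
n\le27\qquad\text{or}\qquad n=33 .
\]
\end{theorem}

A septic field has a real place, so the odd part of $E(K)_\tors$ is cyclic. Thus Theorem~\ref{thm:seven} determines the odd parts of all the groups in $\Phi(7)$.

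\subsection*{Outline of the proof and of the paper}
For Theorem~\ref{thm:six} we show that reduction modulo a small prime is injective on the points in question, and that its image lies in one orbit of the group that changes the level structure (Section~\ref{sec:sporadic}). This argument does not use Sections~\ref{sec:orders}--\ref{sec:bad}.

For Theorem~\ref{thm:seven} there are $37$ orders to exclude (Section~\ref{sec:orders}). Most of them are treated in Section~\ref{sec:ss}, by comparing a Hecke relation with a gonality bound, as in \cite{DN,DSt,N6}. In place of Abramovich's bound we use a stronger one, which comes from supersingular points. The order $35$ is excluded because an unramified cover of $X_1(35)_{\F_2}$ would otherwise have too many points (Section~\ref{sec:35}). For the orders $23q$ we work on $X_1(23)$, so that no ranks at level $23q$ are needed (Section~\ref{sec:23}). For $57$ and $63$ we reduce modulo a prime dividing the level (Section~\ref{sec:bad}).

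\subsection*{Data and computations}
We quote ranks, gonalities and torsion orders of modular Jacobians, coefficients of newforms, and one sieve computation from the literature. These were obtained there by computer. The remaining calculations are small and are given in the text.

\subsection*{Future work}
We do not determine the even orders in degree $7$, so we fall short of determining $\Phi(7)$. In \cite{N6} Najman announces AI-generated arguments for the degrees $7$ to $10$, which he describes as still to be verified. We have not seen them.

\section{Notation and auxiliary results}\label{sec:prelim}

Let $n\ge5$ be odd. The curve $X_1(n)$ parametrizes pairs $(E,P)$ with $P$ of order $n$, and $J_1(n)$ is its Jacobian. The group $\Delta(n)=(\torz n)^\times/\{\pm1\}$ acts by $\dm a(E,P)=(E,aP)$, and it acts freely on the points for which $E$ has no automorphisms other than $\pm1$. We put
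\[
\delta=\dm2,\qquad i(n)=\frac{n^2}2\prod_{\ell\mid n}(1-\ell^{-2}),\qquad \Bigl\|\sum c_a\dm a\Bigr\|=\sum|c_a| .
\]
A bar denotes reduction, and $\sim$ denotes linear equivalence.

A cusp has \emph{type} $d$ if exactly $d$ multiples of $P$ lie on the identity component of its N\'eron polygon. Its field of definition is $\Q(\zeta_d)$ if $d<n$, and $\Q(\zeta_n)^+$ if $d=n$. The rational cusps are those of type $1$, and $\Delta(n)$ permutes them simply transitively. The cusps form a finite \'etale scheme over $\Z[1/n]$. A cuspidal divisor modulo $p$ \emph{lifts} if it is the reduction of a rational cuspidal divisor. Cuspidal classes of degree $0$ are torsion, by the Manin--Drinfeld theorem. We also use the following results.

\begin{itemize}
\item (\cite[Theorem 3.1]{DEHMZ}) The group $J_1(n)(\Q)$ is finite for $n=19$, $23$, $25$, $33$, $35$, $39$, $45$, $49$, $51$, $55$, $69$, $75$, $81$.
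\item (\cite[Appendix]{katz}, \cite[Proposition 2.4]{parent}) For the N\'eron model of an abelian variety over $\Q_p$, the torsion in the kernel of reduction is trivial if $p>2$, and is killed by $2$ if $p=2$.
\item (Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ}) For odd $n$, reduction modulo $2$ is injective on $J_1(n)(\Q)_\tors$.
\item (\cite[Table 1, Remark 1 and Theorem 3]{DvH}) For $n=19,23,33,35,39$ the gonality of $X_1(n)$, over $\Q$ and over $\F_2$, is $5,7,10,12,14$. The curve $X_1(25)$ has only finitely many points of degree $6$ or $7$. By Hilbert's irreducibility theorem it therefore has no function of degree $6$ or $7$ over $\Q$.
\end{itemize}
In particular, if $J_1(n)(\Q)$ is finite, then \emph{two rational divisors with the same reduction modulo $2$ are linearly equivalent}. We use this without further comment.

For $p\nmid n$ the curve $X_1(n)_{\F_p}$ has $(p-1)i(n)/12$ geometric supersingular points, by the mass formula. The Frobenius map $F$ satisfies
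\begin{equation}\label{eq:ss}
F^2s=\dm ps\qquad\text{for every supersingular point }s .
\end{equation}
Let $T_2(E,P)=\sum_G(E/G,P\bmod G)$, the sum being over the subgroups of order $2$, and put
\[
A=T_2-1-2\delta .
\]
The dual isogeny shows that $x'\in T_2x$ implies $\delta x\in T_2x'$. In characteristic $2$ the Eichler--Shimura relation gives $T_2=F+2\delta F^{-1}$ on divisors, so $A$ kills all $\F_2$-rational divisors. Let $\sigma$ be the permutation of the cusps induced by $\zeta_n\mapsto\zeta_n^2$. As the cusps stay distinct modulo $2$, on cuspidal divisors we have
\begin{equation}\label{eq:cusps}
T_2=\sigma+2\delta\sigma^{-1},\qquad A=(\sigma-1)(1-2\delta\sigma^{-1}).
\end{equation}
An operator $1\pm2\gamma$, with $\gamma$ of finite order, is injective on divisors. So $A$ kills a cuspidal divisor if and only if that divisor is $\sigma$-invariant.

\begin{lemma}\label{lem:A}
\textup{(1)} If $\psi\in\Z[\Delta(n)]$ and $\psi J_1(n)(\Q)$ is finite, then $\psi A(D)$ is principal for every rational divisor $D$.

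\textup{(2)} In characteristic $0$ we have $A(Z)\ne0$ for every divisor $Z\neq0$ with non-cuspidal support. The same holds in odd characteristic if $Z$ is supported on ordinary points, also on Igusa curves and their quotients by diamond operators.
\end{lemma}

\begin{proof}
(1) Let $c$ be a rational cusp. The class of $\psi A(D)=A\psi(D-(\deg D)c)$ is rational and torsion, and it reduces to $0$ modulo $2$.

(2) If $\End E$ is a quadratic order, let the height of $E$ be the $2$-adic valuation of its conductor. If $\End E=\Z$, let it be the distance from a fixed vertex in the tree of $2$-isogenies containing $E$. Every curve has a $2$-isogeny that raises the height, and a curve of positive height has exactly one that does not. Take $x$ of maximal height in the support of $Z$, and $x'\in T_2x$ of larger height. Then $\delta x$ is the only point of $T_2x'$ that is not higher than $x'$. So $x$ is the only point of $Z$ that contributes to the coefficient of $x'$ in $A(Z)$, and this coefficient is non-zero.
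\end{proof}

\begin{lemma}\label{lem:two}
For $n=45,49,51,99$, and for $n=23q$ with $5\le q\le23$ prime, $X_1(n)_{\F_2}$ has no non-cuspidal closed point of degree $k\le7$. For $n=23,25,35,39$ the possible pairs $(k,\#E(\F_{2^k}))$ are
\begin{align*}
23&:\ (7,138); & 25&:\ (5,25),\ (6,50),\ (7,150);\\
35&:\ (6,70),\ (7,140); & 39&:\ (6,78).
\end{align*}
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{waterhouse}, the even values of $\#E(\F_{2^k})$ are at most $24$ for $k\le4$, and lie in $[22,44]$, $[50,80]$, $[108,150]$ for $k=5,6,7$. The odd values above $21$ are $25$ for $k=4$; $25,33,41$ for $k=5$; $49,57,65,73,81$ for $k=6$; and $113,129,145$ for $k=7$. If $\#E(\F_{16})=25$ or $\#E(\F_{64})=49$, then Frobenius is a scalar and the group is $E[5]$ or $E[7]$.
\end{proof}

\section{The orders that have to be considered}\label{sec:orders}

The set $\{1,3,\dots,27,33\}$ is closed under taking divisors, and no prime above $23$ occurs in degree $7$ \cite{DKSS}. So we must exclude the odd $n$ that lie outside this set, have all their proper divisors in it, and have no prime factor above $23$. These are the $31$ products of two odd primes at most $23$ that lie outside the set, together with $45,63,75,81,99,125$. They are treated as follows.

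\begin{center}\small
\begin{tabular}{ll}
\toprule
$n$ & treated in\\
\midrule
$55,69,75,77,81,85,91,95,119,121,125,$ & Proposition~\ref{prop:large}\\
\quad$133,143,169,187,209,221,247,289,323,361$ & \\
$65$ & Proposition~\ref{prop:65}\\
$39,45,49,51,99$ & Proposition~\ref{prop:small}\\
$35$ & Proposition~\ref{prop:35}\\
$115,161,253,299,391,437,529$ & Proposition~\ref{prop:23}\\
$57$, $63$ & Propositions~\ref{prop:57} and~\ref{prop:63}\\
\bottomrule
\end{tabular}
\end{center}

We say that $n$ \emph{occurs} if it is the order of a point over a septic field. By Mazur's theorem, each $n$ in the table that occurs gives a non-cuspidal closed point of degree exactly $7$ on $X_1(n)$. In the proofs below, $D$ denotes such a point unless we say otherwise.

\section{Supersingular points and diamond operators}\label{sec:ss}

The following bound is a variant of Ogg's count of supersingular points \cite{ogg}; see also Poonen \cite{poonen}.

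\begin{lemma}\label{lem:gon}
For odd $n$, the gonality of $X_1(n)$ over $\F_2$, and hence over $\Q_2$ and $\Q$, is at least $i(n)/60$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a function of degree $e>0$ over $\F_2$. The maps $\varphi\circ\delta$ and $\varphi^4$ to $\PP^1$ have degrees $e$ and $4e$. So they are distinct and agree at no more than $5e$ points. By \eqref{eq:ss} they agree at all $i(n)/12$ supersingular points.
\end{proof}

\begin{proposition}\label{prop:large}
None of the $21$ orders in the first entry of the table occurs.
\end{proposition}

\begin{proof}
Suppose that $\psi J_1(n)(\Q)$ is finite and that $i(n)>1260\|\psi\|$. Then $\psi A(D)$ is the divisor of a function of degree at most $21\|\psi\|<i(n)/60$. So it is zero by Lemma~\ref{lem:gon}, and Lemma~\ref{lem:A}(2) gives $\psi(D)=0$.

For $n=55,69,75,81$ we have $i(n)\ge1440$, and $\psi=1$ gives a contradiction. For the other $n$ we have $i(n)\ge2880$, and $i(133)=8640$. For these, \cite[Tables 2 and 3 and the proofs of Propositions 4.1 and 4.3]{N6} show that $X_1(n)$ has no CM point of degree at most $7$, and that $\psi J_1(n)(\Q)$ is finite for the following $\psi$.

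For $n=95$ take $\psi=1+\dm{31}$, which cannot kill $D$. For $n=133$ take $\psi=(\dm6-1)(\dm3-1)$, where $\dm6$ and $\dm3$ have orders $18$ and $9$. The divisor $(\dm3-1)D$ is $\dm6$-invariant and has at most $14$ points, so it is zero, and then $9\mid7$. In all remaining cases take $\psi=\dm a-1$, where the order of $\dm a$ is one of $3,6,8,12,16,18,30,39,48,50,55,136,171$. This order would divide $7$.
\end{proof}

\begin{proposition}\label{prop:65}
The order $65$ does not occur.
\end{proposition}

\begin{proof}
By \cite[proof of Proposition 9.1]{N6}, $D$ is not a CM point, and the only newform of positive analytic rank and level dividing $65$ has trivial character. So $(\delta-1)J_1(65)(\Q)$ is finite. As $\delta$ has order $6$, we have $\delta D\ne D$. By Lemma~\ref{lem:A},
\[
(\delta-1)A(D)=(\delta T_2D+D+\delta D)-(T_2D+2\delta^2D)
\]
is a non-zero principal divisor. The divisor $P=T_2D+2\delta^2D$ reduces to $\overline P=\overline D+2\delta\overline D+2\delta^2\overline D$. By semicontinuity there is a non-constant $\varphi$ over $\F_2$ with poles bounded by $\overline P$.

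The non-zero function $\varphi\circ\delta-\varphi^4$ has poles bounded by $\delta^{-1}\overline D+4\overline P$, which has degree $147$. By \eqref{eq:ss}, supersingular closed points are $\delta$-stable, and this function vanishes at each supersingular point outside $\overline D$. There are at least $168-7>147$ of these.
\end{proof}

\begin{proposition}\label{prop:small}
The orders $39,45,49,51$ and $99$ do not occur.
\end{proposition}

\begin{proof}
For $n=45,49,51$, Lemma~\ref{lem:two} shows that $D$ has the same reduction as a cuspidal divisor $C$ over $\Q_2$. The class of $D-C$ is torsion, so $2D\sim2C$. This gives a function of degree $14$, while $i(n)/60\ge864/60>14$.

For $n=99$ the divisor $\overline D$ is cuspidal, and the closed cusps of degree at most $7$ modulo $2$ have type $1$, $3$ or $9$. So the image of $D$ on $X_1(33)$ reduces to a divisor supported on cusps of types $1$ and $3$. This divisor lifts, as $2$ is inert in $\Q(\zeta_3)$. We get a function of degree $7$ on $X_1(33)$, whose gonality is $10$.

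For $n=39$ the prime $2$ is inert in the fields of all cusps, so a cuspidal $\overline D$ would likewise give a function of degree $7$. Hence $\overline D=Z+\overline c$, with $Z$ non-cuspidal of degree $6$ and $c$ a rational cusp. For $q=5,7$ the operator $A_q=T_q-q\dm q-1$ kills $c$, and $A_q(D)$ is principal \cite[Proposition 2.1]{N6}. So $A_5(Z)$ and $A_7(Z)$ are principal. The computation for $X_1(39)$ in \cite[proof of Proposition 6.1]{N6} shows that there is no such $Z$.
\end{proof}

\section{The order 35}\label{sec:35}

Here we apply the explicit formula, in the form used by Serre \cite{serre}, to a class field of $X_1(35)_{\F_2}$.

\begin{proposition}\label{prop:35}
The order $35$ does not occur.
\end{proposition}

\begin{proof}
Let $X=X_1(35)$, of genus $25$, and $J=J_1(35)$. By \cite[Table 2]{DEHMZ},
\[
\#J(\Q)=2^3\cdot3\cdot5\cdot13^2\cdot31\cdot37\cdot61 .
\]
We have $\#J(\F_2)=\prod_f(1-a_2(f)+2\chi_f(2))$, the product being over the newforms of level $35$. Their eight Galois orbits \cite{lmfdb} contribute $3$, $8$, $5$, $31$, $13^2$, $37$, $13$ and $61$. So $G=J(\F_2)/J(\Q)$ has order $13$.

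For a divisor $Z$ on $X_{\F_2}$ let $[Z]\in G$ be the class of $Z-(\deg Z)\overline c$, where $c$ is any rational cusp. This map is $\Delta(35)$-equivariant, and it vanishes on reductions of rational divisors. Call a closed point $Z$ \emph{split} if $[Z]=0$. By class field theory, $X_{\F_2}$ has a geometrically connected \'etale cover $\widetilde X$ of degree $13$ in which all such points split completely. Its genus is $313$.

We claim that no cusp of degree $3$, and no non-cuspidal point of degree $6$ or $7$, is split. Let $(x_j)=(1,2,3,4,4,5,5,5,5,5,4,4,3,2,1)$ and $c_k=\sum_jx_jx_{j+k}$, so that
\[
(c_0,\dots,c_{14})=(217,212,201,184,163,140,116,92,70,50,33,20,10,4,1).
\]
Then $c_0+2\sum_{k\ge1}c_k\cos k\theta=|\sum x_je^{ij\theta}|^2\ge0$. Let $m_k$ be the number of $\F_{2^k}$-points of $X$ lying on split closed points. By Weil's theorem there are real $\theta_j$ with
\[
13m_k\le\#\widetilde X(\F_{2^k})=2^k+1-2^{k/2}\sum_{j=1}^{313}2\cos k\theta_j .
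\]
Therefore
\[
\sum_{k\ge1}c_km_k2^{-k/2}\le\frac1{13}\Bigl(313c_0+\sum_{k\ge1}c_k(2^{k/2}+2^{-k/2})\Bigr)<6024,
\]
since $\sum c_k2^{k/2}=9977.57\ldots$ and $\sum c_k2^{-k/2}=411.85\ldots$. The $12$ rational cusps are split and contribute more than $4942$ to the left side. The three closed cusps of type $5$ lift, so they are split, and they contribute $12(c_4/4+c_8/16+c_{12}/64)>543$. Hence all other split points together contribute less than $539$.

The four closed cusps of degree $3$, which have type $7$, form one $\Delta(35)$-orbit. If they were split they would contribute at least $12c_32^{-3/2}>780$. By Lemma~\ref{lem:two}, a non-cuspidal point of degree $6$ or $7$ has CM field of discriminant $-231$ or $-391$. So its $j$-invariant lies in no field with at most $8$ elements, and has degree $6$ or $7$. The $\Delta(35)$-orbit of such a closed point therefore has length $12$. If split, it would contribute at least $72c_62^{-3}=1044$ or $84c_72^{-7/2}>683$. This proves the claim.

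As $[\overline D]=0$, the claim shows that $\overline D$ is cuspidal. The group $\Delta(35)$ acts on the four cusps of degree $3$ through a cyclic group of order $4$. Write them as $z_j=\gamma^jz_0$. Complex conjugation acts on them as $\gamma^2$, so $z_j+z_{j+2}$ lifts. If $\gamma$ acts on $G$ by $u$, then $[z_j]=u^j[z_0]\ne0$ and $u^2=-1$. Now $\overline D$ contains at most two of the $z_j$, and their classes add up to zero. So it contains either none of them or a pair $z_j+z_{j+2}$. Hence $\overline D$ lifts, and $X$ has a function of degree $7$. But its gonality is $12$.
\end{proof}

\section{The multiples of 23}\label{sec:23}

Let $X=X_1(23)$. Its rational cusps are $c_a$, for $a\in\Delta(23)$. Near $c_a$ the universal pair is $(\mathbb G_m/t^{23\Z},t^a)$, where $t$ is a local parameter over $\Z_2$. By Lemma~\ref{lem:two}, the $\overline{c_a}$ are the only closed points of $X_{\F_2}$ of degree less than $7$. The remaining closed cusp has degree $11$. Let $v$ be the valuation of $\overline\Q_2$.

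\begin{proposition}\label{prop:23}
The order $23q$ does not occur for any prime $q$ with $5\le q\le23$.
\end{proposition}

\begin{proof}
Let $R\in E(K)$ have order $23q$, with $K$ septic. The points $x=(E,qR)$ and $x'=(E/\dm{23R},R)$ give closed points $D,D'$ of degree $7$ on $X$. By Lemma~\ref{lem:two}, they have the same reductions modulo $2$ as divisors $C,C'$ supported on the $c_a$. So $D\sim C$ and $D'\sim C'$.

As $X_{\F_2}$ has gonality $7$, the space $L(C)$ has a basis $1,w$ such that $\overline w$ has polar divisor exactly $\overline C$. At a cusp of multiplicity $m$ in $C$ we have $w=t^{-m}W(t)$ with $W\in\Z_2[[t]]^\times$. The divisor $D$ is the zero divisor of $1-\lambda w$ for some $\lambda\ne0$ with $v(\lambda)>0$. Its $m$ points near this cusp solve $t^m=\lambda W(t)$, so they have $v(t)=v(\lambda)/m$. Define $\lambda'$ and $m'$ in the same way for $D'$.

\emph{Step 1: the Tate parameters.} Fix an embedding $K\to\overline\Q_2$, and let $t,t'$ be the parameters of $x,x'$. There are two cases.
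\begin{itemize}
\item If $23R\notin\mu_q$, then $(E,R)=(\mathbb G_m/s^{23q\Z},s^a)$ for some $s$. So $t=t'^q$, and both points reduce to $c_a$.
\item If $23R\in\mu_q$, then $q\ne23$ and $t'=t^q$, and $x$ and $\dm qx'$ reduce to the same cusp. The completion of $K$ contains $\mu_q$, so it has degree at least $3$, and $m'\ge3$.
\end{itemize}
The ratio $v(t)/v(t')$ is a constant times $m'/m$. If both cases occurred we would get $q^2\le7\cdot7/3$, which is false. After interchanging $x$ and $x'$ or applying a diamond operator, we may assume that for all seven embeddings $x$ and $x'$ reduce to the same cusp and $t'=t^q$. Then $C'=C$ and $v(\lambda')=qv(\lambda)$.

\emph{Step 2: at a cusp of multiplicity $m$, the coefficient of $t^{-k}$ in $w$ is even if $\max(0,m-q)<k<m$.} Let $t_1,\dots,t_m$ be the parameters of the points of $D$ at this cusp, and let $e_k$ be the $k$-th elementary symmetric function. By Weierstrass preparation, $e_k(t_i)$ is congruent modulo $\lambda^2$ to $\pm\lambda$ times the coefficient in question. In the same way, $e_k(t_i^q)$ is divisible by $\lambda'$.

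Put $z_i=t_i/t_1$, and let $\mathfrak a$ be the ideal of elements of valuation at least $qv(\lambda)/m$. Then $e_k(z_i^q)\in\mathfrak a$ for $0<k<m$. As $z_1=1$, it follows that
\[
\prod_i(Y-z_i^q)\equiv Y^m-1\pmod{\mathfrak a}.
\]
So $z_i^{mq}\equiv1$. Since $z_i^m=W(t_i)/W(t_1)$ is $1$ modulo the maximal ideal and $q$ is odd, we get $z_i^m\equiv1\pmod{\mathfrak a}$. This rules out $m=q$, because $Y^q-1$ is separable in characteristic $2$. So there is $q'>0$ with $qq'\equiv1\pmod m$, and $z_i\equiv(z_i^q)^{q'}$. The symmetric functions of the $(z_i^q)^{q'}$ are integral polynomials in those of the $z_i^q$. They are therefore congruent to those of the $m$-th roots of unity. Hence $e_k(z_i)\in\mathfrak a$ for $0<k<m$, and $v(e_k(t_i))\ge(k+q)v(\lambda)/m$. This exceeds $v(\lambda)$ when $k>m-q$.

\emph{Step 3: the multiplicities in $C$.} The newform on $\Gamma_0(23)$ has coefficients in $\Z[\alpha]$, where $\alpha^2+\alpha=1$, and
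\[
(a_1,\dots,a_7)\equiv(1,\ \alpha,\ 1,\ \alpha+1,\ 0,\ \alpha,\ 0)\pmod2 .
\]
It gives a differential on $X$ with expansion $\sum a_kt^k\,dt/t$ at every $c_a$. The residues of its product with $w$ add up to zero.

Step 2 determines the principal parts of $\overline w$, except when $q=5$ and $m\ge6$. For the multiplicities $(6,1)$ the sum of the residues is $\alpha$ or $\alpha+1$ modulo $2$, which is impossible. For $(7)$ its vanishing forces the coefficients of $t^{-1}$ and $t^{-2}$ to be even. So in all cases
\begin{equation}\label{eq:pure}
\overline w=t^{-m}+O(1)\qquad\text{at every cusp of }C,
\end{equation}
and $\sum a_m\equiv0$, the sum being over the multiplicities. Thus the numbers of multiplicities in $\{1,3\}$, in $\{2,6\}$ and in $\{4\}$ have the same parity. The partitions of $7$ with this property are $(4,2,1)$, $(5,1,1)$ and $(7)$.

\emph{Step 4: the partition $(4,2,1)$.} The other ten newforms of level $23$ are conjugate. They have characters $\chi$ of order $11$ and coefficients $b_k\in\Z[\zeta]$, where $\zeta=\zeta_{11}$. We have $b_4\equiv b_2^2\pmod 2$. Since the complex conjugate of $b_2$ is $\chi(2)^{-1}b_2$, the number $b_2$ is a power of $\zeta$ times a real number. The expansions of the corresponding differential at the $c_a$ differ by powers of $\zeta$. So the residue theorem and \eqref{eq:pure} give a relation
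\[
\beta^2+\zeta^r\beta+\zeta^s=0\quad\text{in }\Z[\zeta]/2=\F_{2^{10}},\qquad\text{with }\beta\in\F_{32}^\times .
\]
Put $y_k=\zeta^k+\zeta^{-k}$. This relation and its conjugate give $\beta y_r=y_s$ and $\beta^2y_r=y_{s-r}$. If $r\equiv0\pmod{11}$, then $s\equiv0$ and $\beta^2+\beta+1=0$, which is impossible in $\F_{32}$. Otherwise $y_s^2=y_ry_{s-r}\ne0$. Now $y_1$ has order $31$, and $y_k=y_1^{2^j}$ when $k\equiv\pm2^j$. A sum of two distinct powers of $2$ modulo $31$ is not a power of $2$. Hence $s-r\equiv\pm r$ and $s\equiv\pm r\pmod{11}$, which is impossible.

\emph{Step 5: the partitions $(7)$ and $(5,1,1)$.} At least eight of the $\overline{c_a}$ lie in the fibres of $\overline w$ over $0$ and $1$. So both fibres contain a rational cusp, and hence consist of rational cusps. Their lifts $C_0,C_1$ belong to the pencil $|C|$. Let $u$ be the function with divisor $C_1-C_0$ for which $u-1$ has zero divisor $C$.

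By \cite{streng}, $u$ is a constant times a product $\prod_{k=1}^{11}g_k^{e(k)}$ of Siegel functions, with $e(k)\in\Z$. We have $\sum e(k)=0$, since $u$ has order $0$ at the non-rational cusps. Regard $e$ as a function on $\Delta(23)$. Up to a constant, the expansion of $u$ at $c_a$ is
\[
t^{r(a)}\prod_{k\ge1,\ 23\nmid k}(1-t^k)^{e(k/a)},\qquad r(a)=-\frac1{23}\sum_{k=1}^{11}e(k/a)\frac{k(23-k)}2 .
\]
Let $c_a$ have multiplicity $m>0$ in $C$. Then $u=1+O(t^m)$ at $c_a$, and $\overline u=1+1/\overline w=1+t^m+O(t^{2m})$ by \eqref{eq:pure}. So $e(k/a)$ is zero for $k<m$, odd for $k=m$, and even for $m<k<2m$. Also $r(a)=0$, which gives
\begin{equation}\label{eq:par}
\sum_{k\in\{1,2,5,6,9,10\}}e(k/a)\equiv0\pmod2 .
\end{equation}

We may assume that $c_1$ has the largest multiplicity. If it is $7$, then $e(7)$ is the only odd value of $e$, contradicting $\sum e(k)=0$. If it is $5$, then \eqref{eq:par} and $\sum e(k)=0$ show that $e$ is odd exactly at $5$ and $10$. The two simple cusps of $C$ must then be $c_{1/5}$ and $c_{1/10}$. But for $a=1/10$ the number $e(k/a)$ is odd exactly for $k=1$ and $k=11$, contradicting \eqref{eq:par}.
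\end{proof}

\section{The orders 57 and 63}\label{sec:bad}

Let $n=pm$ with $(p,m)=(3,19)$ or $(7,9)$. Let $\iota=\dm a$, where $a\equiv1\pmod m$ and $a\equiv-1\pmod p$. Put $\psi=\delta-1$ if $n=57$, and $\psi=1+\iota=1+\dm8$ if $n=63$. Then $\psi J_1(n)(\Q)$ is finite: the newforms of positive analytic rank have trivial character for $n=57$, and have $\chi(8)=-1$ for $n=63$. For $n=57$ the point $D$ is not CM. For these facts see \cite[proofs of Propositions 8.5 and 9.1]{N6}.

Let $Y=X_1(m)_{\F_p}$, and let $S$ be its set of supersingular points, so that $\#S=30$ or $18$. The regular model of $X_1(n)$ over $\Z_p$ has special fibre $I+(p-1)M$ \cite[Chapters 10, 12 and 13]{KM}. Here $M\simeq Y$, and $I$ is the Igusa curve. This is the cyclic cover of $Y$ given by a $(p-1)$-th root of the Hasse invariant; it is totally ramified over $S$ and unramified elsewhere. The components cross transversally at the points of $S$, and $I$ contains the cusps of type prime to $p$.

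A branch of $D$ through $s\in S$ would have degree at least $p\deg s$ over $\Q_p$. For $m=19$ we have $\deg s\ge3$, by the Hasse bound. For $m=9$ we have $\deg s\ge2$, as a supersingular curve over $\F_7$ has $8$ points. So the closure of $D$ avoids $S$. It cuts out divisors $D_I$ and $D_M$, with
\[
\deg D_I+(p-1)\deg D_M=7 .
\]
By Lemma~\ref{lem:A} there is a function $f$ with divisor $\psi A(D)$ on the generic fibre. The closure of this divisor has degree $0$ on both components, so the vertical part of $\ddiv f$ is a multiple of the whole fibre. After scaling, $f$ restricts to functions $f_I$ and $f_M$ with
\begin{equation}\label{eq:restr}
\ddiv f_I=\psi A(D_I),\qquad\ddiv f_M=\psi A(D_M),\qquad f_I=f_M\ \text{ on }S .
\end{equation}

\begin{lemma}\label{lem:cuspidal}
The push-forwards of $D_I$ and $D_M$ to $Y$ are not both cuspidal and $\sigma$-invariant.
\end{lemma}

\begin{proof}
Suppose they are. Let $X'$ be the modular curve of $\Gamma_1(m)\cap\Gamma_0(p)$. Its special fibre consists of two copies of $Y$, with each $s\in S$ on one glued to $Fs$ on the other \cite{DR}. As $2$ is a primitive root modulo $m$, the push-forward $D'$ of $D$ has the same reduction as a rational cuspidal divisor $C'$. This reduction lies in the smooth locus. So the torsion class $(\delta-1)[D'-C']$ for $n=57$, or $[D'-C']$ for $n=63$, reduces to zero and hence is zero.

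Thus $D'+\delta C'$, respectively $D'$, is linearly equivalent to a different effective divisor. By semicontinuity there is a non-constant function on the special fibre that is regular at the nodes. Its degrees $e\le e'$ on the two components satisfy $e+e'\le14$ for $n=57$. For $n=63$ they satisfy $e\le1$ and $e+e'\le7$. By \eqref{eq:ss}, each of its two restrictions agrees on $S$ with the $p$-th power of the other, up to a diamond operator. In both cases $pe+e'<\#S$. So one of these relations holds identically, and $e'=pe$.

For $n=63$ this gives $e=e'=0$, a contradiction. For $n=57$ it gives a function of degree $1\le e\le3$ on $Y$. The only closed points of $Y$ of degree at most $2$ are the nine rational cusps. So at least three fibres of this function consist of rational cusps. Their lifts are linearly equivalent on $X_1(19)$, which is impossible as its gonality is $5$.
\end{proof}

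\begin{proposition}\label{prop:57}
The order $57$ does not occur.
\end{proposition}

\begin{proof}
The closed cusps of degree at most $7$ on $I$ and $M$ lie over the rational cusps of $Y$, and $A$ kills them. Non-cuspidal closed points have degree at least $3$. On ordinary points $\delta$ has orbits of length $9$. So by Lemma~\ref{lem:A}(2), $\psi A$ kills no non-zero effective ordinary divisor of degree at most $7$. As in Proposition~\ref{prop:65}, we have $\deg f_I\le5\deg D_I$ and $\deg f_M\le5\deg D_M$.

Suppose $D_M$ is not cuspidal. Then it has degree $3$, and $D_I$ is a cusp. So $f_I$ is constant, while $f_M$ is non-constant of degree at most $15$. This contradicts \eqref{eq:restr}. Hence $D_M$ is cuspidal, and we may assume that $f_M=1$.

By Lemma~\ref{lem:cuspidal}, $D_I$ is not cuspidal. So $f_I$ and its norm $g=f_I\cdot(f_I\circ\iota)$, a function on $Y$, are non-constant. Both have degree at most $35$, and both equal $1$ at the $30$ points of $S$.

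At the $18$ rational cusps of $I$ we have $f_I=\pm1$. They form two $\delta$-orbits of length $9$. The product $\prod_{j=0}^8f_I\circ\delta^j$ has trivial divisor and is $1$ on $S$, so it is $1$. Hence each orbit contains an odd number of cusps with $f_I=1$. The total number of such cusps is even and at most $35-30$, so it is at most $4$. Every rational cusp of $Y$ that is not below one of them has $g=1$, and there are at most $5$ cusps with $g=1$.

So equality holds throughout. Both functions have degree $35$, and $f_I=1$ at four cusps with distinct images in $Y$. Let $C_4$ be the sum of these images, and $C_5$ the sum of the other five rational cusps. The zero divisor of $g-1$ is $S+C_5$. The function $f_I-1$ has one further zero, which is rational and hence is one of its four cusps. The polar divisor of $g$ is the push-forward of that of $f_I$. Therefore
\[
C_4+c\sim C_5\qquad\text{for a cusp }c\text{ of }C_4,
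\]
and this relation lifts to $X_1(19)$.

The group $J_1(19)(\Q)$ has order $9\cdot487$, and is generated by differences of rational cusps \cite{CES}. Let $\delta$ act on its $487$-part by $\zeta$. Then $\zeta$ has order $9$, since $X_1(19)/\delta^3$ is an elliptic curve and has no rational point of order $487$. The class of $\delta^jc-c$ in this part is a fixed non-zero multiple of $\zeta^j-1$. So our relation says that $3+2(\zeta_1+\zeta_2+\zeta_3)\equiv0\pmod{487}$ for three distinct non-trivial ninth roots of unity $\zeta_i$. These roots are
\[
41,\ 187,\ 220,\ 232,\ 254,\ 259,\ 362,\ 392 .
\]
A sum of three of them lies in $[448,1013]$, so it would have to be $729$. If $41$ is used, the other two add up to $688$. If it is not, then $362$ and $392$ are too large, and the two unused numbers among the remaining five add up to $423$. Neither is possible.
\end{proof}

\subsection*{The curves needed for 63}
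From now on $p=7$ and $m=9$. The curve $X_0(9)$ has a coordinate $\mu$ for which the middle curve of the $9$-isogeny is the Hesse cubic $x^3+y^3+z^3=3\mu xyz$, and the rational cusps of $X_1(9)$ lie over $\mu=\infty$. In characteristic $7$ this cubic is supersingular when $j=1728$, that is, at the roots of
\[
H(\mu)=\mu^6-20\mu^3-8=(\mu^2+3\mu+6)(\mu^2+6\mu+3)(\mu^2+5\mu+5).
\]
The cyclic cubic cover $Y\to X_0(9)$ is ramified at the cusps $\mu=2,4$. The curve $\cC=I/\iota$ is given over $Y$ by a cube root of the Hasse invariant. Both covers split over $\mu=\infty$, so
\[
Y:\ z^3=\frac{\mu-2}{\mu-4},\qquad\qquad\cC:\ z^3=\frac{\mu-2}{\mu-4},\quad W^3=H(\mu).
\]
The curve $\cC$ has genus $16$. Let $\tau$ generate the Galois group of $\cC\to Y$, and let $\mathfrak g$ be the class of a fibre of this map. Then $S\sim6\mathfrak g$, and the canonical class is $10\mathfrak g$.

The operator $\delta$ fixes no cusp of $\cC$, as $2\not\equiv\pm1\pmod7$. So $\delta(z,W)=(\omega z,\omega^{\pm1}W)$, where $\omega\in\F_7$ has order $3$. Thus $\pi:\cC\to\cB=\cC/\delta$ is \'etale, and
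\[
\cB:\ V^3=H(\mu)\Bigl(\frac{\mu-2}{\mu-4}\Bigr)^{e}\qquad\text{with } e=\pm1 .
\]
The next lemma is a cubic analogue of R\'edei's computation of $4$-ranks of class groups.

\begin{lemma}\label{lem:redei}
No divisor $Z$ of degree $7$ on $\cC$ over $\F_7$ satisfies $Z+2\delta Z\sim7\mathfrak g$.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $\cB$, on which $(1-\tau)^2=-3\tau$. We first show that $\tau$ fixes $J(\F_7)[3]$. Let $p_1,p_2,p_3$ be the factors of $H$ in the order above, and put $p_4=\mu-2$ and $p_5=\mu-4$. Let $r_i$ be the closed point of $\cB$ over $p_i=0$.

The group $J[1-\tau]$ is generated by differences of ramification points, and Frobenius acts on these through an involution. So its rational points are identified with the vectors $x\in\F_3^5$ satisfying $\sum x_i\deg p_i=0$, taken modulo $\nu=(1,1,1,e,-e)$. The vector $x$ corresponds to $\sum x_ir_i$ minus a multiple of the fibre over $\infty$.

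For another such vector $x'$, the divisor of $\prod p_j^{x'_j}$ is divisible by $3$. By Weil reciprocity, evaluating this function gives a homomorphism
\[
J(\F_7)\to\F_7^\times/\{\pm1\}\simeq\F_3,
\]
where we send $2$ to $1$. It kills $(1-\tau)J(\F_7)$. Its value at $x$ is $x^tRx'$, where $R_{ij}$ is the class of the resultant of $p_i$ and $p_j$ for $i\ne j$. The diagonal is determined by $R\nu=0$, because $\prod p_j^{\nu_j}$ is a cube on $\cB$.

The values of $p_1,p_2,p_3$ are $2,5,5$ at $\mu=2$ and $6,1,6$ at $\mu=4$. The resultants for the pairs $(1,2),(1,3),(2,3)$ are $6,3,5$. Hence
\[
R=\begin{pmatrix}1-e&0&2&1&0\\0&2-e&1&1&0\\2&1&-e&1&0\\1&1&1&1&1\\0&0&0&1&1\end{pmatrix}.
\]
In the basis $(0,0,0,1,-1)$, $(1,-1,0,0,0)$, $(1,0,0,1,0)$, the Gram matrix has first row $(0,0,1)$ and middle entry $e$. So the pairing is non-degenerate, and $J[1-\tau]$ meets $(1-\tau)J(\F_7)$ trivially. For $\eta\in J(\F_7)[3]$ the element $(1-\tau)\eta$ lies in both groups, so it is zero.

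Now let $Z$ be as in the statement, and put $\eta=[\pi_*Z-7r_4]$. As $\pi^*r_4\sim\mathfrak g$, we have $3\eta=0$ and $\pi^*\eta=(\delta-1)[\delta Z]$. Over $\overline\F_7$ write $\eta=(1-\tau)\eta'$. Since $\tau$ fixes $\eta$, we get $3\eta'=0$, so $\pi^*\eta'$ has norm zero. By the theorems of Tsen and Hilbert, $\pi^*\eta'=(\delta-1)L$ for some divisor class $L$. Then $[\delta Z]-(1-\tau)L$ is a $\delta$-invariant class of degree $7$. But an invariant class descends along the cyclic \'etale cover $\pi$, so its degree is divisible by $3$.
\end{proof}

\begin{lemma}\label{lem:six}
Let $Z$ be an effective divisor of degree $6$ on $\cC$ over $\F_7$, disjoint from $S$, with $Z+2\delta Z\sim6\mathfrak g$. Then $\tau Z=Z$.
\end{lemma}

\begin{proof}
After multiplying $W$ by $(z^3-1)^2$, the curve is $W^3=h(z)$. Here $h$ is squarefree of degree $18$, it is a polynomial in $z^3$, and $h(0)=H(2)=1$. The divisor $Z+2\delta Z$ is cut out by $y-\kappa W$, where $y$ is a polynomial in $z$ regarded as a binary sextic. If $\kappa=0$, then $(1+2\delta)Z$ is $\tau$-invariant, and hence so is $Z$.

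Suppose $\kappa=1$. Then $Z$ meets each fibre of $\cC\to Y$ in at most one point. The divisor $\delta^i(Z+2\delta Z)$ is cut out by $y_i-W$, where
\[
y_i=y^*+\omega^ia+\omega^{2i}b .
\]
Here $y=y^*+a+b$ is the decomposition of $y$ according to the exponents of $z$ modulo $3$. Since $\delta$ does not fix $W$, the constant term of $y$ belongs to $a$ or to $b$. The form $u_i=y_i-y_{i-1}$ vanishes on $\delta^iZ$.

If $u_0=0$, then $y=y^*$ and $\delta Z=Z$. Taking norms gives $y^3-h=kG^3$ with $k\in\F_7^\times$. Evaluating at $0$ shows that $G(0)\ne0$ and that we may take $k=1$. So $G$ is a polynomial in $z^3$, while $y$ is $z$ or $z^2$ times such a polynomial. At a root $z$ of $h$, which is simple, $y/G$ is a cube root of unity. Hence $z\in\F_7(z^3)=\F_{49}$. This contradicts \eqref{eq:ss}, as $\dm7=\delta$ on $Y$.

If $u_0\ne0$, then $u_i$ cuts out the push-forward of $\delta^iZ$ on $Y$. So $y_i^3-h=ku_iu_{i+1}^2$, with $k$ independent of $i$. Subtract the equations for $i=0$ and $i=-1$, and divide by $u_0$. This gives
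\[
3y^{*2}-3y^*(\omega a+\omega^2b)+3ab=9k\,ab .
\]
Separating exponents modulo $3$, we get $y^*a=y^*b=0$, so $y^*=0$. If $ab=0$, then $h$ is a constant times a cube, which is false. So $k=1/3$. One of $a,b$ vanishes at $0$, so evaluating $h=y_0^3-u_0u_1^2/3$ there gives $1=\omega^{\pm1}y(0)^3$. But $\omega$ is not a cube in $\F_7$.
\end{proof}

\begin{proposition}\label{prop:63}
The order $63$ does not occur.
\end{proposition}

\begin{proof}
We have $f\circ\iota=\pm f$, and the sign is $+$ because $\iota$ acts trivially on $M$. So $f_I$ descends to a function $\varphi$ on $\cC$ with divisor $A(Z)$, where $Z$ is the push-forward of $D_I$.

Suppose that $D_M\ne0$. Then $\deg D_M=\deg Z=1$, and $\varphi$ has poles bounded by $Z+2\delta Z$. This divisor is not a fibre of $\cC\to Y$, which is the only pencil of degree at most $3$ on $\cC$. So $\varphi$ is constant. Then $f_M$, of degree at most $6$, is constant by \eqref{eq:restr}. Thus $f_M$ is constant in every case. By \eqref{eq:cusps} and Lemmas~\ref{lem:A}(2) and~\ref{lem:cuspidal}, $\varphi$ is not constant. Hence $D_M=0$ and $\deg Z=7$, and we may assume that $\varphi=1$ on $S$.

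Put $P=Z+2\delta Z$, and let $R$ be the greatest common divisor of $P$ and $T_2Z$. Then
\[
\ddiv(\varphi-1)=S+R'-(P-R),\qquad R'\ge0,\qquad\deg R+\deg R'=3 .
\]

\emph{The non-cuspidal part $R_0$ of $R$ has degree $0$ or $2$.} Let $x\in R_0$, say $x\in T_2x'$ with $x'\in Z$, so that $\delta x'\in T_2x$. If $x\in Z$, then $\delta x'\in R_0$. If $x\in\delta Z$, then $x'\in R_0$. So $R_0$ contains a diamond translate of a point of $T_2x$.

If $x$ is rational, its elliptic curve has $9$ points over $\F_7$, and its endomorphism ring has discriminant $-3$ or $-27$. All its $2$-isogenies raise the height. So $T_2x$ has no rational point and is a closed point of degree $3$, which gives $\deg R_0\ge4$. Hence $R_0$ has no rational points.

Suppose that $R_0$ is a closed point of degree $3$. Its elliptic curve is then $2$-isogenous to one of its three conjugates, so it has an endomorphism of degree $8$. Its trace over $\F_{343}$ is $2$ modulo $9$. The trace is also $\pm1$ modulo $7$, because the Hasse invariant is a cube. So it is $-34$, $20$ or $29$, and the CM field is $\Q(\sqrt{-6})$, $\Q(\sqrt{-3})$ or $\Q(\sqrt{-59})$. None of these has an integer of norm $8$.

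\emph{The cuspidal part of $R$.} On the cusps of $\cC$ of types $1$ and $9$, $\sigma$ acts as Frobenius, since $2\equiv-7\pmod9$. So $A$ kills this part of $Z$, which therefore contributes three times its degree to $R$. On the cusps of type $3$, $\sigma$ is an involution without fixed points and $T_2=\sigma(1+2\delta)$. So this part of $R$ is $\sigma$-invariant and has even degree.

We conclude that $\deg R\ne1$, and that if $\deg R=3$, then $R=c+2\delta c$ for a cusp $c$ of degree $1$ in $Z$ with $A(c)=0$. In the latter case Lemma~\ref{lem:six} applies to $Z-c$, and shows that $\ddiv\varphi$ is $\tau$-invariant. As $\varphi=1$ on $S$, it is then a function of degree $6$ on $Y$ that takes the value $1$ at $18$ points. This is impossible.

So $\deg R'$ is $1$ or $3$. No point of $R'$ is a base point of $|S+R'|$, since $P-R$ is disjoint from $R'$. By Riemann--Roch, $L(4\mathfrak g-R')$ does not grow when any one point is removed from $R'$. But $L(4\mathfrak g)$ consists of the binary quartics in $z$. So $\deg R'\ne1$, and $R'$ is a full fibre of $\cC\to Y$. Hence $R=0$ and $P\sim7\mathfrak g$, contradicting Lemma~\ref{lem:redei}.
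\end{proof}

\section{The sporadic groups and the proofs of the main theorems}\label{sec:sporadic}

Here we compare rational divisors with their reductions, as in the rank zero arguments of \cite{DEHMZ,DN}.

\begin{proposition}\label{prop:25}
The curve $X_1(25)$ has exactly five closed points of degree $6$, and $\Delta(25)$ permutes them transitively.
\end{proposition}

\begin{proof}
Let $D$ be such a point; it is not a cusp. As $X_1(25)$ has no function of degree $6$, no other effective rational divisor has the same reduction modulo $2$ as $D$. Since $2$ is a primitive root modulo $25$, all cuspidal divisors lift. So $\overline D$ is not cuspidal.

Suppose that $\overline D=Z+\overline c$, with $Z$ non-cuspidal of degree $5$ and $c$ a rational cusp. By Lemma~\ref{lem:two} the curve of $Z$ has $25$ points, so it is supersingular, and $\delta Z=Z$ by \eqref{eq:ss}. Hence $D+\delta c\sim\delta D+c$. We have $\delta c\ne c$, and therefore $\delta D\ne D$. This gives a function of degree exactly $7$, which does not exist.

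By Lemma~\ref{lem:two}, $\overline D$ is thus a closed point of degree $6$, whose curve has $50$ points over $\F_{64}$. The endomorphism ring of such a curve has discriminant $-31$ and class number $3$, so there are three of them. Their $j$-invariants do not lie in $\F_4$, since $31>16$, so Frobenius permutes them cyclically. Each has a cyclic group of points and gives ten points of $X_1(25)(\F_{64})$, which form one $\Delta(25)$-orbit. So these $30$ points form five closed points, permuted transitively by $\Delta(25)$. The map $D\mapsto\overline D$ is injective and equivariant, and its source is non-empty because of $E_{25}$. It is therefore a bijection.
\end{proof}

The curve $X=X_1(4,12)$ over $\Q(i)$ parametrizes elliptic curves with a basis of $E[4]$ of Weil pairing $i$ and a point of order $3$. The group $\Gamma=\SL_2(\torz4)\times\{\pm1\}$ acts on it by changing these data.

\begin{proposition}\label{prop:412}
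The curve $X$ has exactly $16$ closed points of degree $3$ over $\Q(i)$, and $\Gamma$ permutes them transitively.
\end{proposition}

\begin{proof}
The Jacobian has rank $0$ over $\Q(i)$ \cite[Theorem 4.1]{DS}, so reduction modulo $\mathfrak p=(2+i)$ is injective on its rational points. The curve $X$ has no function of degree $3$ over $\Q(i)$, since no group in \eqref{eq:inf} contains $\tg4{12}$. So a closed point $D$ of degree $3$ is the only effective divisor with reduction $\overline D$. The cusps are defined over $\Q(\zeta_{12})$, in which $\mathfrak p$ is inert. So all cuspidal divisors lift, and $\overline D$ is not cuspidal.

An elliptic curve over $\F_5$ or $\F_{25}$ has fewer than $48$ points. Hence $\overline D$ is a non-cuspidal closed point of degree $3$. For every such point $\#E(\F_{125})=144$, the only multiple of $48$ in the Hasse interval, so Frobenius is $\phi=-9+2\sqrt{-11}$. As $E[4]$ is rational, $\End E$ contains $(\phi-1)/4=(-5+\sqrt{-11})/2$. So $\End E$ is the maximal order, which has class number $1$, and $E$ is unique over $\F_{125}$.

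Since $3\nmid124$, this curve has only two rational points of order $3$. So $\Gamma$ acts transitively on its $96$ level structures. These give $48$ points, and hence $16$ closed points. We conclude as in Proposition~\ref{prop:25}, using the curve $E_{4,12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
By \cite[Theorems 1.1 and 1.2]{N6}, it remains to treat the groups $\torz{25}$ and $\tg4{12}$. Neither is contained in a torsion group in degree at most $3$. So a pair $(K,E)$ with one of these groups gives a closed point with residue field $K$, as in Proposition~\ref{prop:25} or~\ref{prop:412}. Both curves are fine moduli spaces, so this point determines $(K,E)$ up to isomorphism. The groups $\Delta(25)$ and $\Gamma$ change only the level structure. Hence all these points give the same pair, which is $(K_{25},E_{25})$ or $(K_{4,12},E_{4,12})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
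The odd $n\le27$ other than $25$ occur by \cite[Theorem 3]{DvH}, and $25$ and $33$ occur by \cite{vH}. If any other odd $n$ occurred, then so would one of the $37$ orders in the table of Section~\ref{sec:orders}. The propositions listed there exclude all of them.
\end{proof}

\end{document}
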